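# Entropy from the foam: the area cost of a wormhole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foam models assign to a black hole made of $N$ wormholes an area proportional to $N$, with a coefficient put in by hand. We compute this coefficient from the geometry of time-symmetric initial data. Suppose that each wormhole has mass $m$ and fills a cell of radius $R\gg m$, and that no further horizon has formed. Then a surface enclosing the wormholes has, for each of them, an area asymptotically at least $16\pi m^2\ln(R/m)$. For Schwarzschild wormholes the constant is sharp, and the least total mass is of order $m\sqrt{N\ln(R/m)}$ at large $N$. This exceeds the Penrose bound by an unbounded factor. The area bound also holds for Schwarzschild–Anti-de Sitter and Reissner–Nordström wormholes.

## I. Introduction

The entropy $S=A/4l_p^2$ of a black hole, together with Bekenstein's evenly spaced area levels [1], suggests that a horizon is built from identical units. Garattini [2] took these units to be the wormholes of a space-time foam and wrote

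$$A=4\pi l_p^2N\alpha ,\tag{1}$$

adding the areas of $N$ non-interacting throats. He fixed $\alpha=\ln2/\pi$ by comparison with Bekenstein's spectrum. A further matching gave $9/16$ of this value for Schwarzschild–Anti-de Sitter (S-AdS) wormholes, and he proposed the resulting level spacing as a way to select the foam. Mäkelä and Peltola [3] later estimated a similar constant heuristically, by packing small black holes as densely as possible before they fuse. Neither treatment uses the geometry that the wormholes generate.

The rigorous result that applies to this geometry is the Riemannian Penrose inequality [4,5]. For $N$ separate Schwarzschild throats of mass $m$ it gives $M^2\ge Nm^2$. Its recent extensions to higher dimensions and to general slices [6] still measure only the least area enclosing the horizon. For a single horizon, its intrinsic geometry gives nothing more [7].

In this paper we use the fact that a wormhole also has a gravitational field around its throat. Writing $r_h=2m$, we prove that the densest foam of Schwarzschild wormholes has

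$$\alpha=(1+o(1))\,\frac{r_h^2}{l_p^2}\,\ln\frac R{r_h},\qquad R/r_h\to\infty,\tag{2}$$

and that $M^2\ge\frac1{20}Nm^2\ln(R/m)$ for large $N$.

Several ideas have earlier sources. The logarithmic cut-off is the one used to exclude stable minimal planes when the mass is positive [8]. A logarithmic distortion of the event horizon is known from extreme mass ratio mergers [9]. The mechanism resembles the pinning of a contact line by a defect [10].

Section II defines the foam. Section III derives the area law, the mass bound and their consequences for the S-AdS foam. Section IV treats charge, and we conclude in Section V. We set $G=c=\hbar=1$, so that $l_p=1$.

## II. Space-time foam: wormholes without a common horizon

A *cell* of mass $m$ and radius $R$ is a region $x_0\le|x|\le R$ with metric $\psi(|x|)^4dx^2$, whose inner sphere, the *throat*, is minimal. The basic example is Schwarzschild, with $\psi=1+m/2|x|$ and $x_0=m/2$. In general we fix a constant $C_0$ and require that $\psi\ge1$, that $x_0\le C_0m$, that the throat has area at most $C_0m^2$, and that

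$$|x|^j\left|\nabla^j\Big(\psi^4-1-\frac{2m}{|x|}\Big)\right|\le C_0\Big(\frac{m^2}{|x|^2}+\frac{|x|^2}{R^2}\Big),\qquad j=0,1,2,\quad |x|\ge C_0m.\tag{3}$$

We put

$$L=\ln(R/m),\qquad \ell=mL,$$

and call $|x|\le\ell$ the *core* of the cell.

A *foam* is a connected three-manifold $\Sigma$ with the following properties.

1. It has a compact minimal inner boundary and contains disjoint cells whose throats are components of that boundary.
2. It is compact with a strictly mean-convex outer boundary, or is exhausted by such regions.
3. It contains no closed minimal surface other than the components of the inner boundary.

Reflection across the throats turns the cells into Einstein–Rosen bridges, as in [2]. The third condition says that the wormholes have not fused behind a further horizon. It is the no-horizon condition of Bartnik [11]. A foam is *admissible* if it is asymptotically flat, has nonnegative scalar curvature, and has Schwarzschild cells of equal $m$ and $R$.

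For a bounded set $E\subset\Sigma$, let $P(E)$ be the area of the boundary of $E$, where everything behind the inner boundary is counted as part of $E$. Thus $P(\emptyset)$ is the area of the inner boundary.

We use the standard compactness, density and regularity theory for sets of finite perimeter [12], with the obstacle version in [4, Theorem 1.3]. In particular, a nontrivial perimeter minimizer in $\mathbb R^3$ is a half-space. We also use two results on asymptotically flat manifolds with nonnegative scalar curvature and minimal boundary.

* Removing the region bounded by the outermost minimal surface leaves an exterior with compact minimal boundary and no other closed minimal surface [4, Lemma 4.1].
* For such an exterior of ADM mass $M$, the boundary area is at most $16\pi M^2$. The harmonic function that vanishes on the boundary and behaves as $1-c/|x|$ at infinity has $c\le M$ [5, Theorems 1 and 9].

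## III. Area spectrum and entropy

### A. The area cost of a wormhole

**Theorem 1.** *For $0<\epsilon<1$ there is $L_0(\epsilon,C_0)$ with the following property. In any foam, if $E$ contains the cores of cells with masses $m_i$ and $L_i\ge L_0$, then*

$$P(E)\ge P(\emptyset)+(1-\epsilon)\sum_i16\pi m_i^2L_i .\tag{4}$$

No field equation or energy condition is needed outside the cells.

Put $\delta=\epsilon/2$ and $D=(1-\epsilon)16\pi m^2L$. Inside a cell we regard $E$ as a subset of the Euclidean ball that includes the hole $|x|<x_0$. Let $v(E)$ be the fraction of the Euclidean volume of $\{|x|<\delta\ell\}$ occupied by $E$.

**Lemma 1.** *For $L\ge L_0$, no set with $0.7\le v(E)\le0.8$ satisfies both of the following for all $F$ that differ from $E$ only inside the cell:*

*(a) $P(E)\le P(F)+D$;*

*(b) $P(E)\le P(F)$ whenever $v(F)\ge v(E)$.*

*Proof.* Suppose that such sets exist along a sequence $L\to\infty$. Choose units with $\ell=1$, so that $m=1/L$ and $D=(1-\epsilon)16\pi m$. Put $R'=R/L^2$ and $U=\psi^4$. Areas $dA$ are Euclidean.

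Rescale $E$ by any radii $\varrho\in[\delta,R']$. By (3), the rescaled metrics tend to the flat one away from the origin. The hole shrinks to a point, and $D/\varrho^2\to0$. By (a), a subsequence converges, together with its perimeter measure, to a minimizer in $\mathbb R^3$. Therefore

$$\text{Area}(\partial E\cap B_\varrho)\le(1+o(1))\pi\varrho^2\quad\text{uniformly for }\delta\le\varrho\le R'.\tag{5}$$

At scale one the limit is, after a rotation, $\{z<h\}$. The bounds on $v$ give $0<h<\delta$. By (b), $E$ is a true minimizer outside $\overline B_\delta$. The density estimate then shows that $\partial E$ eventually avoids fixed neighbourhoods of $-2\delta e_z$ and $4e_z$.

Let $\eta=1$ for $|x|\le L$, let $\eta=0$ for $|x|\ge R'$, and let $\eta$ be linear in $\ln|x|$ in between. Since $\ln(R'/L)=(1+o(1))/m$, Eq. (5) gives

$$\int_{\partial E}U|\nabla\eta|^2dA\le(1+o(1))\,2\pi m .$$

For $s\in\{2\delta,-4\}$, let $F_s$ be the image of $E$ under $x\mapsto x+s\eta e_z$, with the hole added. Adding the hole costs $O(m^2)$. The tangential Jacobian of the map is at most $1+sJ+\frac12s^2|\nabla\eta|^2$, where $J$ is independent of $s$ and $|J|\le|\nabla\eta|$.

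Fix a large $\Lambda$. On $|x|>\Lambda$ we expand $U(x+s\eta e_z)$ to first order, using $|\nabla^2U|\le C(m|x|^{-3}+R^{-2})$. By (5), the change of area there is at most

$$m\big[bs+\pi s^2+C/\Lambda+o(1)\big],\qquad mb=\int_{\partial E\cap\{|x|>\Lambda\}}(UJ+\eta\,\partial_zU)\,dA .$$

The number $b$ need not converge, but it is the same for both values of $s$.

On $|x|\le\Lambda$ the map is a translation. The part of $\partial E$ in $B_{h/2}$ has area $o(1)$, and it adds at most $o(m)$ because $U\ge1$. The remaining change is

$$2m\int_{\{z=h\}\cap B_\Lambda}\Big(\frac1{|x+se_z|}-\frac1{|x|}\Big)dA+o(m)=-4\pi m\big(|h+s|-h\big)+O(m/\Lambda)+o(m).$$

Altogether,

$$P(F_s)-P(E)\le m\big[bs+\pi s^2-4\pi(|h+s|-h)+C/\Lambda+o(1)\big].\tag{6}$$

Since $v(F_{2\delta})\to1$, (b) and (6) give $b\ge4\pi-2\pi\delta-C/(\delta\Lambda)-o(1)$. Inserting this in (6) with $s=-4$, we find

$$P(F_{-4})-P(E)\le-16\pi m\big[1-\delta-C/(\delta\Lambda)-o(1)\big].$$

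For large $\Lambda$ this contradicts (a). ∎

*Proof of Theorem 1.* We may take $\Sigma$ compact. Let $\Theta$ be continuous and nondecreasing, equal to $0$ below $0.7$ and to $1$ above $0.8$. By compactness and lower semicontinuity,

$$\Phi(E)=P(E)-\sum_iD_i\,\Theta(v_i(E))$$

has a minimizer $E_*$. It satisfies (a) and (b) in each cell, so no $v_i(E_*)$ lies in $[0.7,0.8]$. The sum is therefore constant near $E_*$ in $L^1$, and $E_*$ is a local minimizer of $P$.

By regularity and the maximum principle, $\partial E_*$ avoids the outer boundary and consists of closed minimal surfaces. These must be inner boundary components, so $E_*=\emptyset$. Hence $\Phi(E)\ge\Phi(\emptyset)=P(\emptyset)$ for every $E$, which gives (4). ∎

### B. A Schwarzschild foam that attains the bound

**Theorem 2.** *There is a universal constant $A_0$ with the following property. Given $\epsilon>0$, for all sufficiently large $L$ and every $N$ there is an admissible foam with $N$ cells, and a sphere of area $A$ enclosing all of them, such that*

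$$\max\{A,\,16\pi M^2\}\le(1+\epsilon)\,16\pi m^2LN+A_0R^2 .\tag{7}$$

We place the wormholes one after another in a long tube, whose cross section grows by about $16\pi m^2L$ at each of them. Set $R=1$, so that $m=e^{-L}$. The limits $o(1)$ are taken as $m\to0$ at fixed small $\epsilon$.

**1. The background.** Take a metric $\gamma=d\rho^2+\sigma(\rho)^2d\vartheta^2$ on $S^2$ with curvature $K=0$ for $\rho\le1$ and $K>0$ beyond. On $[1,4]$, let $K$ be nondecreasing and $\sigma'>0$. We keep $\gamma$ fixed on $\rho\le4$, while its total area can be any number above a universal constant. We call the pole opposite to $\rho=0$ the south pole.

With $|x|^2=\rho^2+z^2$, consider on $\rho\le4$, $|x|\ge m/2$, the metric

$$g_1=\psi^4(dz^2+\gamma),\qquad\psi=1+m\Gamma,\qquad\Gamma=\frac{\chi(z)}{2|x|}-C_1\rho^2\beta(z).$$

Here $\beta$ is even, positive exactly on $2<|z|<T$, and satisfies $\beta''\ge-\beta/8$. A sufficiently stretched copy of the bump $e^{-1/(1-s^2)}$ has these properties. The even cut-off $\chi$ falls from $1$ to $0$ on a compact part of $2<|z|<T$.

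The flat Laplacian of $\rho^2\beta$ is at least $2\beta$, so that of $\Gamma$ is nonpositive for large $C_1$. Moreover $|\sigma'/\sigma-1/\rho|\le CK$, because $(\rho\sigma'-\sigma)'=-\rho K\sigma$. Hence $\Delta\Gamma\le CK$. The scalar curvature $\psi^{-5}(2K\psi-8m\Delta\Gamma)$ is therefore nonnegative for small $m$. The region $\rho\le1$, $|z|\le2$ is exactly Schwarzschild.

**2. Minimal caps.** A graph $z=f(\rho)$ is minimal when its flux $I$ obeys

$$I=-\frac{\sigma\psi^4f'}{\sqrt{1+f'^2}},\qquad I'=-\sigma\,\partial_z(\psi^4)\sqrt{1+f'^2}.\tag{8}$$

For $\zeta\ge\epsilon\ell/4$, let the *cap* $f_\zeta$ be the solution with $f(0)=\zeta$ and $f'(0)=0$. It is constant if $\zeta\ge T$.

As long as $|I|\le Cm\rho^2/(\rho^2+\zeta^2)$, we have $f'=o(1)$ and $|f-\zeta|\le C'm\ln(1+\rho^2/\zeta^2)$. Inserted in (8), this displacement changes $I$ only by $o(m)\rho^2/(\rho^2+\zeta^2)$, since $m/\zeta\to0$. Thus the bound on $I$ persists up to $\rho=4$. For $\rho,\zeta\le1$ we obtain

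$$I=2m(1+o(1))\Big(1-\frac{\zeta}{\sqrt{\rho^2+\zeta^2}}\Big).$$

In particular $f_\zeta\le\zeta$ there. If $\zeta/\ell$ is bounded, then

$$I(1)=2m(1+o(1)),\qquad f_\zeta(1)=\zeta-2\ell(1+o(1)).\tag{9}$$

Now differentiate (8) in $\zeta$ and use $|\partial_z^j\psi^4|\le Cm|x|^{-j-1}$. Two integrations give, for $\zeta\ge\ell$,

$$|\partial_\zeta I|\le C\frac m\zeta\frac{\rho^2}{\rho^2+\zeta^2}\sup|\partial_\zeta f|,\qquad|\partial_\zeta f-1|\le C\frac\ell\zeta\sup|\partial_\zeta f| .$$

So there is a universal $k\ge3$ such that $|\partial_\zeta f-1|\le\frac12$ for $\zeta\ge k\ell$. These caps form a foliation, and we label them by the edge height $t=f_\zeta(1)$. Their flux $a_+(t)=I(1)$ is defined for $t\ge k\ell$ and vanishes for $t\ge T$. It obeys $|a_+|\le Cm$ and $|a_+'|\le C/L$.

**3. The leaves.** Define a smooth function by

$$a(t)=\begin{cases}a_+(t),&t\ge(k+1)\ell,\\ 2m(1+\epsilon),&-(2+\epsilon)\ell\le t\le k\ell,\\ -2m(1-\epsilon),&-k\ell\le t\le-(2+2\epsilon)\ell,\\ -a_+(-t),&t\le-(k+1)\ell,\end{cases}$$

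with convex interpolation between neighbouring expressions in the three gaps. Then $|a'|\le C/(\epsilon L)$. The two tails cancel in the integral, so

$$\int a\,dt=8m^2L\,(1+O(\epsilon)).\tag{10}$$

Let $f(\rho,t)$ solve (8) on $\frac12\le\rho\le4$ with $f=t$ and $I=a(t)$ at $\rho=1$. Smooth dependence on the data gives $f=t+O(m)$ and $f_t=1+o(1)$, with all $\rho$-derivatives. These minimal *leaves* therefore foliate the region. For $|t|\ge(k+1)\ell$ they continue to the axis as caps or reflected caps. The height at $\rho=\frac12$ increases with the prescribed flux, and

$$f(\tfrac12,t)=t+a(t)\ln2+O(m^2).\tag{11}$$

**4. Gluing to the product.** Label the orthogonal trajectories $\rho=X(s,t)$ of the leaves by their radius $s$ at $t=-T$. They satisfy $X_t=-f_\rho f_t/(1+f_\rho^2)$, so $X-s=O(m)$ with its $s$-derivatives. Minimality keeps the area element constant in $t$. Hence

$$g_1=e^{2\nu}dt^2+e^{-2\omega}ds^2+\sigma(s)^2e^{2\omega}d\vartheta^2,\tag{12}$$

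where $e^\nu=\psi^2f_t/\sqrt{1+f_\rho^2}$ and $\sigma(s)e^\omega=\psi^2\sigma(X)$. The functions $\nu$ and $\omega$, their first two $s$-derivatives, and $\omega_t$ are all $o(1)$.

Every metric of the form (12) has minimal leaves and scalar curvature

$$2K_t-2e^{-2\nu}\omega_t^2-2e^{-\nu}\Delta_te^\nu,$$

where $K_t$ and $\Delta_t$ refer to the leaf. Multiply $\nu$ and $\omega$ by a cut-off that falls from $1$ to $0$ on $2\le s\le3$. On this interval the scalar curvature is $2K+o(1)>0$. For $s\ge3$ we continue with $dt^2+\gamma$ up to the south pole.

We call the result a *block*. It is the product over $\gamma$ for $t\le-T$. For $t\ge T$ it is the product over another rotationally symmetric metric, whose curvature is nonnegative and is positive near the south pole.

The area of $\{s\ge1\}$ does not change with $t$, and along $s=1$ we have $X_t=a(t)+O(m^2)$. By (10), the cross section grows by

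$$\Delta A=2\pi\int a\,dt+O(m^2)=16\pi m^2L\,(1+O(\epsilon)).\tag{13}$$

**5. Assembling the tube.** We join the blocks by collars of the type introduced in [7]. In an area coordinate $\xi$, a cross section is $d\xi^2/w+w\,d\vartheta^2$, with curvature $-w''/2$. Let $w_0$ describe the round sphere of the same area, with curvature $K_0$. Put $w_t=w+\kappa(t)^2(w_0-w)$, where $\kappa$ rises slowly from $0$ to $1$. The metric $dt^2+d\xi^2/w_t+w_t\,d\vartheta^2$ has minimal leaves and scalar curvature

$$-w_t''-\tfrac12(\partial_t\ln w_t)^2\ge-(1-\kappa^2)w''+\kappa^2(2K_0-C\kappa'^2)\ge0 .$$

Thus both ends of a block can be joined to round cylinders. We stack $N$ blocks, each starting with the area at which the previous one ends.

We close the inner end with a spherically symmetric ball of positive scalar curvature and mean-convex spheres. At the outer end, of radius $r_0$, we use $dt^2+r(t)^2d\Omega^2$ with $2rr''=\chi_1(t)(1-r'^2)$, where $\chi_1$ rises from $0$ to $1$ on a short interval. This metric has nonnegative scalar curvature. It becomes Schwarzschild with mass arbitrarily close to $r_0/2$.

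The scalar curvature is positive near the south poles of all the minimal leaves. In that region we multiply the leaf metrics by a factor close to $1$ that increases strictly with $t$. We cut this factor off in the two end pieces, where both the mean curvature and the scalar curvature are positive.

Now every leaf has $H\ge0$, with $H>0$ somewhere. By the strong maximum principle, **no closed minimal surface can touch a leaf from the inner side**, except at an edge $\rho=\frac12$. Eq. (13) gives (7), after renaming $\epsilon$.

**6. Absence of further horizons.** We first need a barrier that works in the strong field. In the Schwarzschild slice let $r$ be the area radius, $y=\cos\theta$ and $V^2=1-2m/r$. Set

$$u=(r-m)y+2m\ln\big[(r-2m)(1+y)\big].$$

For $r\ge3m$ this equals $z+2m\ln(|x|+z)+O(m^2/|x|)$. Its level sets approximate the wave fronts of [9].

**Lemma 2.** *Let $S_0$ be the part of a closed minimal surface in $\{\rho\le1,\ -1\le z\le1\}$, disjoint from the throat. Suppose that $z\le C\ell$ on $S_0$, and that $z\le t$ where $\rho=1$, with $|t|\le C\ell$. Then $u\le t+o(m)$ on $S_0$.*

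*Proof.* We work in the complete Schwarzschild exterior. Direct differentiation gives $\operatorname{div}(V\nabla u)=0$ and

$$W:=V^2|\nabla u|^2=1+\frac{m^2(r-2m)(1-y)^3}{r^3(1+y)}\ge1 .$$

The level sets therefore have $H=-V\,\nabla u\cdot\nabla W/2W^{3/2}$. In units $m=1$,

$$-\nabla u\cdot\nabla W=\frac{(1-y)^3}{(1+y)r^5}\Big[(r-2)(4+2y)\Big(r+\frac{1-y}{1+y}\Big)+2(r-3)(ry+2-2y)\Big].$$

For $r\ge3$ the bracket is at least $2r(r-2)-2r(r-3)>0$. Thus $Q=\{u=\frac14\}$ has $H>0$ except at its point on the axis. An arbitrarily small deformation near that point makes $H>0$ everywhere, and we absorb its effect in $o(m)$.

Let $d$ be the distance to $Q$ in the complete optical metric $V^{-2}g$, which dominates the Euclidean metric. Following the gradient of $u$ and using $W\ge1$, we get $d\le\frac14-u+o(m)$ on $S_0$.

At points with $z=-1$ we have $d\ge\frac13$. A path of length at most $\frac13$ starting on $S_0\cap\{\rho=1\}$ stays where $W=1+O(m^2)$, and it starts with $u\le t+o(m)$. So $d\ge\frac14-t-o(m)$ on the whole edge of $S_0$. It remains to show that $d$ has no interior minimum on $S_0$.

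For this we use Frankel's argument in the optical metric [13]. An interior minimum gives a shortest light ray from $S_0$ to $Q$, normal to both. At its midpoint, the wave front issuing from $S_0$ has mean curvature at least that of the front arriving on $Q$, because the sum of the two distances is minimal there. By the vacuum Raychaudhuri equation, expansions do not increase along the ray. The first front starts with zero expansion, so it has $H\le0$ at the midpoint. The second ends with positive expansion, so it has $H>0$ there. This is a contradiction. ∎

Now suppose that $S$ is a connected closed minimal surface other than a throat. By the maximum principle it is disjoint from the throats.

In each block, let $\mathcal T$ be the part of $\{\rho<1\}$ strictly between the caps $t=\pm(k+1)\ell$. The leaves cover everything outside these regions. Schwarzschild spheres are strictly mean-convex, so $S$ is not contained in any $\mathcal T$. Let $t$ label the outermost leaf met by $S$ outside the regions $\mathcal T$. By Step 5, we must have $-(k+1)\ell\le t<(k+1)\ell$ in some block. In that block Lemma 2 applies to $S_0=S\cap\{\rho\le1,\ |z|\le1\}$. We claim that

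$$z\le f(\tfrac12,t)\quad\text{on }S_0\cap\{\rho=\tfrac12\}.\tag{14}$$

*Case $t\ge k\ell$.* Slide the caps down until their edge height is $t$. An earlier contact would force $S$ to contain a cap whose edge lies above $t$, which is impossible. So $S_0$ lies below the cap with edge height $t$. Its flux is $a_+(t)\le a(t)$, and (14) follows.

*Case $-(2+\epsilon)\ell\le t\le k\ell$.* At $\rho=\frac12$, Lemma 2 gives $z\le t+2m\ln2+o(m)$. Eq. (11) then gives (14).

*Case $t\le-(2+\epsilon)\ell$.* On $S_0\cap\{r\ge3m,\ z\ge-\epsilon\ell/2\}$, Lemma 2 gives $|x|+z\le Cme^{-\epsilon L/4}$, and hence $\rho=o(m)$.

Suppose that $S_0$ has a point with $r\ge4m$ at a height $z_c\ge-\epsilon\ell/4$. The Euclidean mean curvature of $S$ is at most $C/m$. For a small fixed $c$, the function $\rho^2-\frac12(z-z_c)^2$ is therefore strictly subharmonic on the nearby part of $S$ with $|z-z_c|\le cm$. It is nonnegative at the given point and negative on the boundary of that part, a contradiction.

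So $S$ misses the sphere $r=4m$. It cannot lie inside this sphere, and hence $S_0\subset\{z<-\epsilon\ell/4\}$.

Now slide the reflected caps $z=-f_\zeta$, starting from $\zeta=\epsilon\ell/4$, until their edge height first equals $t$. As in the first case, $S_0$ stays below them. The final flux is $-a_+(-t)$ if $t\le-k\ell$, and $-2m(1+o(1))$ otherwise, by (9). In both cases it is at most $a(t)$, which proves (14).

If $t>-(k+1)\ell$, Eq. (14) shows that the outermost leaf met by $S$ in $\rho\ge\frac12$ is touched away from its edge. If $t=-(k+1)\ell$, the last case shows that $S$ avoids $\mathcal T$ and touches a complete leaf from the inner side. Both alternatives contradict Step 5. This proves Theorem 2. ∎

### C. The mass of the foam

**Theorem 3.** *There are universal constants $L_0$ and $C$ such that every admissible foam with $L\ge L_0$ and $N\ge CL$ cells satisfies*

$$M^2\ge\tfrac1{20}\,Nm^2L .\tag{15}$$

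*Proof.* We deform the metric conformally, in the spirit of [5], so that most cells grow faster than the total mass. Put $\mu=M/m$. Let $\varphi$ be the harmonic function that vanishes on the inner boundary and tends to $1$ at infinity. Its total flux is at most $4\pi M$.

Let $h=1/250$. Choose a smooth concave function $\Omega(\varphi)$ that equals $8/5$ on $[0,h]$ and equals $1+\frac35(1-\varphi)/(1-2h)$ on $[3h,1]$. Then $\Omega\ge1$ is superharmonic. The metric $g'=\Omega^4g$ has nonnegative scalar curvature, minimal boundary, and mass $M'\le2.21M$.

Consider its outermost minimal surface. Its $g'$-area, and hence its $g$-area, is at most $16\pi M'^2$. We sort the cells into four classes.

1. *Cells with $\varphi>h$ somewhere in $|x|\le R/2$.* The spherical mean of $\varphi$ is $V/4\pi m$ times its flux through the throat. Harnack's inequality on $|x|=R/2$ and the maximum principle show that this flux is at least $chm$. There are at most $C\mu$ such cells. In all other cells, $g'$ is Schwarzschild of mass $m'=2.56\,m$ on $|x|\le R/2$.

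2. *Other cells in which the new horizon meets $m/2<|x|\le R/4$.* The component in question must reach $|x|=R/2$, because the spheres are mean-convex. By the monotonicity formula it has area at least $cR^2$ in the cell. There are at most $C\mu^2e^{-2L}$ such cells.

3. *Other cells whose part $|x|\le R/4$ lies behind the new horizon.* Theorem 1, applied in the metric $g$, bounds their number by $(2.21^2+o(1))\mu^2/L$.

4. *The remaining cells.* They are cells of a new admissible foam, with $L$ replaced by $L-\ln4$ and $\mu$ replaced by at most $\theta\mu$, where $\theta=2.21/2.56$.

Repeat this step $j=\lceil10\ln L\rceil$ times. Throughout, $L$ changes only by a factor $1-o(1)$. By the Penrose inequality, at most $\theta^{2j}\mu^2\le\mu^2/L^2$ cells remain at the end. Summing the geometric series gives

$$N\le C\mu+\Big(\frac{2.21^2}{1-\theta^2}+o(1)\Big)\frac{\mu^2}L\le C\mu+19.5\,\frac{\mu^2}{L}.$$

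If $\mu^2<NL/20$, this forces $N\le C'L$. Taking the constant in the theorem larger than $C'$ proves (15). ∎

### D. Level spacing and the S-AdS foam

Let $A_N$ be the infimum of the area enclosing $N$ cells, over all admissible foams with given $m$ and $R$. Theorems 1 and 2 give

$$A_N=(1+o(1))\,16\pi m^2N\ln(R/m),\tag{16}$$

as $R/m\to\infty$ with $N\ge(R/m)^2$. This is Eq. (2). In the same regime, the infimum of $M^2$ lies between $\frac1{20}$ and $1+o(1)$ times $Nm^2\ln(R/m)$. The area is thus linear in $N$ and the mass grows as $\sqrt N$, as proposed in [2], but the unit of area is larger than the throat area by a logarithm.

If one identifies the black hole levels with densest foams, as the covering picture does, the mean entropy per wormhole is $4\pi m^2L$. The mean level spacing of a Schwarzschild black hole is then $\omega_0=m^2L/2M$.

For an S-AdS wormhole, $V^2=1-2m/r+r^2/b^2$ with $b\gg m$. Define $|x|$ by $d\ln|x|=dr/(rV)$, normalized to agree at $r=3m$ with the Schwarzschild isotropic radius $|x|_S$. Let $V_S$ be the Schwarzschild value of $V$. For $r\ge3m$ and $|x|\le b$,

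$$0\le\ln\frac{|x|_S}{|x|}=\int_{3m}^r\Big(\frac1{V_S}-\frac1V\Big)\frac{dr}r\le C\frac{r^2}{b^2},$$

and the first two logarithmic derivatives obey the same upper bound in absolute value. For $r\le3m$, the function $\psi^2=r/|x|$ decreases with $r$. Hence $\psi\ge1$, and (3) holds for $R\le b$. A larger cell contains one of radius $b$. Theorem 1 therefore gives, for the area per wormhole,

$$\frac{\alpha_{AdS}}{\alpha_S}\ge(1-o(1))\,\frac{\ln\big(\min\{R,b\}/m\big)}{\ln(R/m)},\tag{17}$$

where $\alpha_S$ is the optimal Schwarzschild value at the same $m$ and $R$.

For cells no larger than the AdS radius, the S-AdS foam cannot have a smaller area quantum at leading order. In particular, the ratio $9/16$ of [2] does not occur. By (17), that ratio would require $b/m\le(R/m)^{9/16+o(1)}$.

## IV. The Reissner–Nordström case

A wormhole of mass $m$ and charge $|q|<m$ has

$$\psi^2=1+\frac m{|x|}+\frac{m^2-q^2}{4|x|^2},\qquad x_0=\tfrac12\sqrt{m^2-q^2}.$$

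Its throat has area $4\pi\big(m+\sqrt{m^2-q^2}\big)^2$. The conditions of Section II hold with a constant $C_0$ independent of $q$. Thus (4) applies to any mixture of neutral and charged wormholes, uniformly up to extremality.

The lower bound on the cost of a wormhole is set by its mass. Near extremality the throat shrinks to a quarter of the Schwarzschild area, while the bound $16\pi m^2L$ is unchanged.

Theorem 1 also allows arbitrary fields between the cells, so it applies to a foam carrying a macroscopic charge. Let the associated black hole have horizon radii $r_\pm$, and adopt the identification of Section III D. The first law at fixed charge then gives a mean level spacing

$$\omega_0=\frac{r_+-r_-}{16\pi r_+^2}\,\frac AN\ge(1-o(1))\,\frac{r_+-r_-}{r_+^2}\,m^2L .\tag{18}$$

This has the form found in [2], with the free constant replaced by a geometric lower bound.

## V. Conclusions

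We have determined the area needed to enclose a foam of Schwarzschild wormholes that have not fused. To leading order, each wormhole costs its throat area times $\ln(R/r_h)$, and this constant is optimal. The same effect strengthens the Penrose inequality for such a foam by the factor $\frac1{20}\ln(R/m)$, which has the right order. The area bound extends to S-AdS and charged wormholes. It excludes the factor $9/16$ for dilute foams whose cells are smaller than the AdS radius.

The results are classical, time-symmetric and asymptotic in $R/m$. They do not derive the discreteness of the quantum spectrum or the degeneracy $2^N$, and the statements about level spacings depend on the identification made in Section III D. Sharpness is proved only for Schwarzschild cells, with matter of nonnegative energy density between them. We expect that the constant $1/20$ in (15) can be replaced by $1-o(1)$ at large $N$, but we have not proved this.
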